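\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\un}{\mathds{1}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title[An elementary approach to equilibrium states]{An elementary approach to equilibrium states on right LCM semigroup C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a right LCM semigroup, and equip $C^*(S)$ with the dynamics defined by a homomorphism $N\colon S\to[1,+\infty)$. Neshveyev and Stammeier proved that the KMS$_\beta$-states are parameterized by the tracial states on $C^*(\ker N)$ when the $\zeta$-function of $N$ converges at $\beta$, and they found criteria for existence and uniqueness at every $\beta>0$. We give short proofs of these theorems from the defining relations of $C^*(S)$. The proofs use no groupoid C$^*$-algebras, disintegration or Hilbert modules, and they apply to semigroups of any cardinality.
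\end{abstract}


\maketitle

\section{Introduction}

A homomorphism $N$ from a right LCM semigroup $S$ to $[1,+\infty)$ defines a time evolution $\sigma^N$ on $C^*(S)$. Starting with the work of Laca and Raeburn on the affine semigroup of the natural numbers~\cite{LR}, the equilibrium states of such systems were computed under various structural assumptions on the pair $(S,N)$, see~\cite{ABLS,BLRS,BLRSi}. Neshveyev and Stammeier~\cite{NS} removed these assumptions and obtained two general theorems. The first, \cite[Theorem~4.5]{NS}, classifies the KMS$_\beta$-states by the tracial states on $C^*(\ker N)$ in the region where a partition function $\zeta_N(\beta)$ converges. The second, \cite[Theorem~5.4]{NS}, bounds an arbitrary KMS$_\beta$-state in terms of two explicit ones, and so decides when it is unique.

Both proofs go through an isomorphism of $C^*(S)$ with the C$^*$-algebra of a possibly non-Hausdorff \'etale groupoid. They then use a non-Hausdorff version of the description of KMS-states by measurable fields of traces~\cite{Nes}, which depends on Renault's disintegration theorem~\cite{Ren}. Parts of this route have since been shortened. Laca, Neshveyev and Yamashita~\cite[Section~3]{LNY} recover the classification for large $\beta$ from a general theory, which attaches to an almost periodic dynamics a crystal C$^*$-algebra and a Fock module, and shows that the low temperature KMS-states are induced from traces on the crystal. Miller and Scarparo~\cite{MS}, following~\cite{KTT,LZ}, characterize without disintegration the invariant measures that extend uniquely to traces on a groupoid C$^*$-algebra. A self-contained treatment of disintegration for \'etale groupoids, with applications to KMS-states beyond the second countable case, is given in~\cite{Nes2}.

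The aim of this note is to prove both theorems of~\cite{NS} without any such general theory. Beyond the definition of a KMS-state, we use only the GNS construction, strong limits of projections, and the Riesz representation theorem. Countability of $S$ plays no role.

\smallskip

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:finite} we prove the classification, Theorem~\ref{thm:finite}. A trace gives a KMS-state as a weighted sum over the diagonal of an explicit matrix representation. For the converse we use the vacuum projection $Q$ and a reconstruction formula, a method found in~\cite[Section~10]{LR} and developed in~\cite{ABLS,ALN,BLRS,LNY}; our matrix representation is a concrete counterpart of the Fock modules in these papers. The difficulty in this method is to show that the translates of $Q$ carry the whole state. Here this takes one observation: the number $\varphi(Q)$ is the same for all KMS$_\beta$-states~$\varphi$, so it can be read off from a state already constructed. This is the part of the uniqueness of the quasi-invariant measure in~\cite{NS} that is really needed, cf.\ also~\cite{BLRSi}. We do not have to identify an isotropy group or a crystal, or to know that $C^*(\ker N)$ embeds into $C^*(S)$.

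\smallskip

Sections~\ref{sec:filters} and~\ref{sec:unique} are independent of Section~\ref{sec:finite} and lead to the criteria for existence and uniqueness, Theorem~\ref{thm:unique}. The quasi-lattice $S/{\sim_N}$, the construction of the measure, and the approximation of fixed point sets by finite partitions are ideas from~\cite{NS}; we prove what we need about them. The main change is that we work with filters, in the spirit of Nica~\cite{Nica}, on $S/{\sim_N}$ rather than on~$S$. Identities that hold in~\cite{NS} modulo null sets, and require a case analysis there, then become exact. The two distinguished KMS-states are built from vector states of permutation representations; for one of them this is the familiar construction of a character from fixed point sets, cf.~\cite{Ver}. Finally, the bound on an arbitrary KMS-state is obtained by cutting it along a finite partition, an argument related to those of~\cite{KTT,MS}.

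\smallskip

The contribution of the note lies in the proofs. The statements are those of~\cite{NS}, where an extension to uncountable semigroups is also outlined. We do not repeat the applications given there, and we do not classify the KMS$_\beta$-states when $\zeta_N(\beta)=+\infty$ and uniqueness fails.

\section{Scales and the KMS condition}\label{sec:prelim}

Throughout, $S$ is a right LCM semigroup: a left cancellative monoid, with identity $e$, in which every nonempty intersection $sS\cap tS$ has the form $rS$. The algebra $C^*(S)$ is the universal unital C$^*$-algebra generated by isometries $v_s$ such that $v_sv_t=v_{st}$ and the projections $P_s:=v_sv_s^*$ satisfy
\begin{equation}\label{eq:rel}
P_sP_t=P_r\ \ \text{if}\ \ sS\cap tS=rS,\qquad P_sP_t=0\ \ \text{if}\ \ sS\cap tS=\emptyset.
\end{equation}
Writing $v_s^*v_t=v_s^*P_sP_tv_t$, we get
\begin{equation}\label{eq:wick}
v_s^*v_t=\begin{cases}v_pv_q^*,&\text{if}\ \ sS\cap tS=rS\ \ \text{and}\ \ r=sp=tq,\\ 0,&\text{if}\ \ sS\cap tS=\emptyset.\end{cases}
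\end{equation}
Hence the linear span of the elements $v_sv_t^*$ is a dense $*$-subalgebra.

Fix a \emph{scale}, that is, a homomorphism $N$ from $S$ to the multiplicative monoid $[1,+\infty)$, and a number $\beta>0$. The dynamics is $\sigma^N_\theta(v_s)=N(s)^{i\theta}v_s$. A state $\varphi$ is a $\sigma^N$-KMS$_\beta$-state if and only if
\begin{equation}\label{eq:kms}
\varphi(v_sy)=N(s)^{-\beta}\varphi(yv_s)\ \ \text{for all}\ \ s\in S,\ y\in C^*(S).
\end{equation}
Indeed, this identity and its adjoint give
\begin{equation}\label{eq:kms2}
\varphi(v_sv_t^*y)=N(s)^{-\beta}N(t)^{\beta}\varphi(yv_sv_t^*),
\end{equation}
which is the KMS condition on the above subalgebra of analytic elements. In particular,
\begin{equation}\label{eq:diag}
\varphi(P_s)=N(s)^{-\beta}\ \ \text{and}\ \ \varphi(P_sy)=\varphi(yP_s).
\end{equation}
When working in the GNS representation $\pi$ of $\varphi$, we omit $\pi$ from the notation and view $\varphi$ as a vector state on $\pi(C^*(S))''$. By weak continuity, \eqref{eq:kms}--\eqref{eq:diag} hold for all $y$ in this algebra.

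Put $K:=\ker N=N^{-1}(1)$. Since $N\ge1$, a product $st$ lies in $K$ only if both $s$ and $t$ do. We say that $K$ is \emph{directed} if $kK\cap lK\ne\emptyset$ for all $k,l\in K$. Assume this for the rest of the section. Then
$$
s\sim_Nt\ \ \text{iff}\ \ sK\cap tK\ne\emptyset
$$
is an equivalence relation. Let $X:=S/{\sim_N}$, and choose a representative $\bar x$ of each class $x\in X$, taking $e$ for the class $[e]=K$. The scale descends to $X$, and by left cancellation $S$ acts on $X$ by the injective maps $s[t]:=[st]$. Note that $[t]\in sX$ if and only if $tK\cap sS\ne\emptyset$.

\begin{lemma}\label{lem:X}
If $sS\cap tS=rS$, then $sX\cap tX=rX$. If $sS\cap tS=\emptyset$, then $sX\cap tX=\emptyset$.
\end{lemma}

\begin{proof}
Let $[a]\in sX\cap tX$, so that $ak\in sS$ and $al\in tS$ for some $k,l\in K$. For $m\in kK\cap lK$ we get $am\in sS\cap tS$. Thus this intersection is nonempty, and if it equals $rS$, then $[a]\in rX$. The inclusion $rX\subset sX\cap tX$ is clear.
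\end{proof}

\section{States of finite type}\label{sec:finite}

In this section $K$ is directed. For $k,l\in K$ we then have $kS\cap lS=rS$ with $r\in K$, and $kK\cap lK=rK$. So $K$ is a right LCM semigroup, and there is a $*$-homomorphism $j\colon C^*(K)\to C^*(S)$ with $j(v_k)=v_k$.

Let $G$ be the universal enveloping group of $K$, and let $u_k\in C^*(G)$ be the unitary defined by $k\in K$. Comparing universal properties, we see that $v_k\mapsto u_k$ identifies $C^*(G)$ with the quotient of $C^*(K)$ by the ideal generated by the projections $1-P_k$. A tracial state vanishes on these projections, and hence on the ideal. We may therefore identify the tracial states on $C^*(K)$ with those on $C^*(G)$. (In~\cite{NS} the group $G$ appears as the maximal group image of the left inverse hull of $K$. The two groups agree, since every homomorphism $h$ from $K$ to a group extends uniquely to the hull, by sending the partial bijection $qk\mapsto pk$ to $h(p)h(q)^{-1}$.)

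\begin{lemma}\label{lem:cocycle}
For $s\sim_Nt$, the unitary $c(s,t):=u_pu_q^*$, where $p,q\in K$ and $sp=tq$, does not depend on the choice of $p$ and $q$. For $r\sim_Ns\sim_Nt$ and $a\in S$ we have
$$
c(r,s)c(s,t)=c(r,t)\ \ \text{and}\ \ c(as,at)=c(s,t).
$$
\end{lemma}

\begin{proof}
Suppose $rp=sq$ and $sp'=tq'$ with $p,q,p',q'\in K$. Choose $k,l\in K$ with $qk=p'l$. Then
$$
r(pk)=t(q'l)\ \ \text{and}\ \ u_pu_q^*\,u_{p'}u_{q'}^*=u_{pk}u_{q'l}^*.
$$
If $t=r$, then $pk=q'l$, so $u_pu_q^*=u_{q'}u_{p'}^*$. This shows that $c(r,s)$ is well-defined. For general $t$ we get the first identity. The second is immediate.
\end{proof}

Represent $C^*(G)$ faithfully and unitally on a Hilbert space $H$, and define isometries on $\ell^2(X)\otimes H$ by
$$
V_s(\delta_x\otimes\eta):=\delta_{sx}\otimes c(\overline{sx},s\bar x)\eta.
$$
Lemma~\ref{lem:cocycle} gives $V_sV_t=V_{st}$. The range of $V_s$ is $\ell^2(sX)\otimes H$, so by Lemma~\ref{lem:X} we obtain a representation $v_s\mapsto V_s$ of $C^*(S)$. Denote by $y_{x,z}$ ($x,z\in X$) the matrix entries of $y\in C^*(S)$ in this representation. They lie in $C^*(G)$, since this is so for $y=v_sv_t^*$.

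\begin{thm}[{cf.~\cite[Theorem~4.5]{NS}}]\label{thm:finite}
Let $N$ be a scale with directed kernel $K$ on a right LCM semigroup $S$, and suppose that
$$
\zeta_N(\beta):=\sum_{x\in X}N(x)^{-\beta}<+\infty.
$$
Then there is an affine homeomorphism $\tau\mapsto\varphi_\tau$ from the tracial states on $C^*(K)$, or equivalently on $C^*(G)$, onto the $\sigma^N$-KMS$_\beta$-states on $C^*(S)$. It is given by
\begin{equation}\label{eq:formula}
\varphi_\tau(v_sv_t^*)=\frac{N(s)^{-\beta}}{\zeta_N(\beta)}\sum_{[r]\in X:\,[sr]=[tr]}N(r)^{-\beta}\tau(v_{q_r}v_{p_r}^*),
\end{equation}
for any choice of representatives $r$ and of $p_r,q_r\in K$ with $srp_r=trq_r$.
\end{thm}

\begin{proof}
Write $\zeta=\zeta_N(\beta)$. Given $\tau$, define a state on $C^*(S)$ by
\begin{equation}\label{eq:gibbs}
\varphi_\tau(y):=\zeta^{-1}\sum_{z\in X}N(z)^{-\beta}\tau(y_{z,z}).
\end{equation}
We have $(v_sy)_{z,z}=0$ for $z\notin sX$, while
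$$
(v_sy)_{sx,sx}=c(\overline{sx},s\bar x)\,y_{x,sx}\ \ \text{and}\ \ (yv_s)_{x,x}=y_{x,sx}\,c(\overline{sx},s\bar x)
$$
have the same trace. As $N(sx)=N(s)N(x)$, the state $\varphi_\tau$ satisfies~\eqref{eq:kms}.

The entry $(v_sv_t^*)_{z,z}$ vanishes unless $z=sx=tx$ for some $x$. In that case it equals $c(\bar z,s\bar x)c(t\bar x,\bar z)$, which has trace $\tau(c(t\bar x,s\bar x))$. This gives~\eqref{eq:formula} with $r=\bar x$. The choice of representatives does not matter, because $c(trk,srk)=u_k^*c(tr,sr)u_k$ for $k\in K$.

For finite $F\subset S\setminus K$, put $Q_F:=\prod_{s\in F}(1-P_s)$. This element acts on $\ell^2(X)\otimes H$ as the projection corresponding to the set $X\setminus\bigcup_{s\in F}sX$, and these sets decrease to $\{[e]\}$ as $F$ grows. Since $(v_kv_l^*)_{[e],[e]}=u_ku_l^*$ for $k,l\in K$, it follows from~\eqref{eq:gibbs} that
\begin{equation}\label{eq:recover}
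\lim_F\varphi_\tau(Q_Fj(y))=\zeta^{-1}\tau(y)\ \ \text{for all}\ \ y\in C^*(K).
\end{equation}

\smallskip

Now let $\varphi$ be an arbitrary KMS$_\beta$-state. In its GNS representation, the projections $Q_F$ decrease strongly to $Q:=1-\bigvee_{s\notin K}P_s$. Each $Q_F$ is a linear combination of the $P_s$, so~\eqref{eq:diag} has two consequences. First, the functional $\psi:=\varphi(Q\,\cdot\,)$ equals $\varphi(Q\cdot Q)$ and is thus positive. Second, $\varphi(Q_F)$ does not depend on $\varphi$. Applying~\eqref{eq:recover} to $y=1$ and the trivial character of $G$, we conclude that
\begin{equation}\label{eq:mass}
\varphi(Q)=\zeta^{-1}.
\end{equation}

We have $Qv_s=0$ for $s\notin K$. For such $s$ and $k\in K$ it follows that $Qv_kv_s=0$. Also $Qv_k^*v_s=0$ by~\eqref{eq:wick}, since $kp=sq$ forces $p\notin K$. Thus $Qv_k(1-Q)=Qv_k^*(1-Q)=0$, that is, $Q$ commutes with~$v_k$. Then $\psi(v_ky)=\psi(yv_k)$ by~\eqref{eq:kms}, and so
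$$
\tau_\varphi:=\zeta\,\psi\circ j
$$
is a tracial state on $C^*(K)$.

Next, $Qv_pv_q^*Q=0$ unless $p,q\in K$. Hence $\tau_\varphi$ determines $\psi$. By~\eqref{eq:wick} we also get $Qv_s^*v_tQ=0$ unless $s\sim_Nt$, so the projections $v_{\bar x}Qv_{\bar x}^*$, $x\in X$, are mutually orthogonal. By~\eqref{eq:kms} and~\eqref{eq:mass}, the value of $\varphi$ on their sum is $\sum_xN(x)^{-\beta}\zeta^{-1}=1$. Therefore
$$
\varphi(y)=\sum_{x\in X}\varphi(v_{\bar x}Qv_{\bar x}^*y)=\sum_{x\in X}N(x)^{-\beta}\psi(v_{\bar x}^*yv_{\bar x}),
$$
and $\psi$ determines $\varphi$.

So the map $\varphi\mapsto\tau_\varphi$ is injective, and by~\eqref{eq:recover} it sends $\varphi_\tau$ to $\tau$. Hence $\tau\mapsto\varphi_\tau$ is a bijection. It is affine and weak$^*$ continuous, because~\eqref{eq:gibbs} converges uniformly in $\tau$. By compactness it is a homeomorphism.
\end{proof}

\section{Filters and measures}\label{sec:filters}

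We return to an arbitrary scale $N$ and $\beta>0$.

\begin{lemma}\label{lem:admis}
If a $\sigma^N$-KMS$_\beta$-state exists, then
\begin{equation}\label{eq:admis}
sK\cap kS\ne\emptyset\ \ \text{for all}\ \ s\in S,\ k\in K.
\end{equation}
\end{lemma}

\begin{proof}
For such a state $\varphi(P_k)=1$, so $\varphi(P_sP_k)=N(s)^{-\beta}$. Hence $sS\cap kS=rS$ with $N(r)=N(s)$, and then $r\in sK$.
\end{proof}

Assume~\eqref{eq:admis} from now on. Taking $s\in K$ shows that $K$ is directed, and then~\eqref{eq:admis} says that $kX=X$ for $k\in K$. Consequently $sX$ depends only on $[s]$, and we can define
$$
[s]\le[t]\ \ \text{iff}\ \ [t]\in sX,\ \ \text{or equivalently,}\ \ tX\subset sX.
$$
This is a partial order with least element $[e]$: if $[t]=[sr]\le[s]$, then $N(r)=1$ and $[t]=[s]$. By Lemma~\ref{lem:X}, two classes $[s]$ and $[t]$ have an upper bound exactly when $sS\cap tS=rS$ for some $r$, and then $[r]$ is their least upper bound $[s]\vee[t]$. The map $x\mapsto sx$ is an order isomorphism of $X$ onto $\{z:z\ge[s]\}$.

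For $x\in X$ and finite $F\subset X$, put $F_x:=\{z\in F:z>x\}$ and
$$
m_F(x):=N(x)^{-\beta}+\sum_{\emptyset\ne J\subset F_x}(-1)^{|J|}N(\vee J)^{-\beta},
$$
where $N(\vee J)^{-\beta}$ is read as $0$ if $J$ has no upper bound. If $\varphi$ is a KMS$_\beta$-state, then $m_F([e])$ is its value on the projection $\prod_{z\in F_{[e]}}(1-P_{\bar z})$. This gives a second necessary condition for existence:
\begin{equation}\label{eq:pos}
m_F([e])\ge0\ \ \text{for all finite}\ \ F\subset X.
\end{equation}

A \emph{filter} is a subset $\chi\subset X$ that contains $[e]$, is closed downwards, and is such that $x\vee z$ exists and lies in $\chi$ for all $x,z\in\chi$. The filters form a closed subset $\Omega$ of $\{0,1\}^X$. We regard $X$ as a subset of $\Omega$ by identifying $x$ with $\{z:z\le x\}$. The sets
$$
Z_x:=\{\chi\in\Omega:x\in\chi\}
$$
are clopen, and $Z_x\cap Z_z$ equals $Z_{x\vee z}$ if $x\vee z$ exists and is empty otherwise.

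The action of $S$ extends to $\Omega$: let $s\chi$ be the downward closure of $\{sx:x\in\chi\}$. Any filter containing an element $d$ is the downward closure of its part above $d$, as it contains $z\vee d$ along with~$z$. Taking $d=[s]$, we see that $\chi\mapsto s\chi$ is a bijection of $\Omega$ onto $Z_{[s]}$, with the continuous inverse $\chi\mapsto\{x:sx\in\chi\}$. So it is a homeomorphism, and $sZ_x=Z_{sx}$. For $U\subset\Omega$ we write $s^{-1}U:=\{\chi:s\chi\in U\}$.

For $d\in X$, let $\FF_d$ be the family of finite sets $F\subset X$ that have least element $d$ and are closed under all existing joins. Every finite subset of $\{z:z\ge d\}$ lies in such a set, so $\FF_d$ is directed by inclusion. The \emph{cells} of $F\in\FF_d$ are the clopen sets
$$
U_{x,F}:=Z_x\setminus\bigcup_{z\in F_x}Z_z,\qquad x\in F.
$$

\begin{lemma}\label{lem:cells}
The cells of $F\in\FF_d$ form a partition of $Z_d$, which gets finer as $F$ grows. The cells containing a given point of $Z_d$ form a neighbourhood base at that point. The set $X$ is dense in~$\Omega$.
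\end{lemma}

\begin{proof}
For $\chi\in Z_d$ the set $\chi\cap F$ has a largest element, and this element is $x$ exactly when $\chi\in U_{x,F}$. So the cells are the classes of the equivalence relation $\chi\cap F=\chi'\cap F$ on $Z_d$, which gives the first claim. A filter in $Z_d$ is determined by its part above $d$, so these partitions separate points, and the second claim follows by compactness. The third follows by taking $d=[e]$, since $x\in U_{x,F}$.
\end{proof}

Let $D$ be the algebra of locally constant functions on $\Omega$. By Lemma~\ref{lem:cells} and compactness, each $f\in D$ is constant on the cells of some $F\in\FF_{[e]}$, so the functions $\un_{Z_x}$ span $D$. They form a basis: a nontrivial linear combination does not vanish at a point $x$ that is minimal among those with a nonzero coefficient.

\begin{proposition}\label{prop:measure}
Assume~\eqref{eq:admis} and~\eqref{eq:pos}. Then there is a regular Borel probability measure $\mu$ on~$\Omega$ with $\mu(Z_x)=N(x)^{-\beta}$ for all $x\in X$. It satisfies $\mu(U_{x,F})=m_F(x)$, and $\mu(sE)=N(s)^{-\beta}\mu(E)$ for all $s\in S$ and Borel sets $E$.
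\end{proposition}

\begin{proof}
Define a linear functional on $D$ by $\un_{Z_x}\mapsto N(x)^{-\beta}$. By inclusion-exclusion, its value on the characteristic function of $U_{x,F}$ is $m_F(x)$. For $x=[s]$ we have
$$
m_F(x)=N(s)^{-\beta}m_{F'}([e])\ge0,\ \ \text{where}\ \ F':=\{z:sz\in F\}.
$$
So the functional is positive and extends to a state on $C(\Omega)$, which defines $\mu$. The regular measures $\mu(s\,\cdot\,)$ and $N(s)^{-\beta}\mu$ agree on the sets $Z_x$, hence they are equal.
\end{proof}

\section{Existence and uniqueness of KMS-states}\label{sec:unique}

Assume~\eqref{eq:admis} and~\eqref{eq:pos}, and let $\mu$ be the measure from Proposition~\ref{prop:measure}. For $a,b\in S$, put
$$
B^{a,b}:=\{[at]:t\in S,\ at=bt\},\qquad
\Omega^{a,b}_\triv:=\bigcup_{x\in B^{a,b}}Z_x,\qquad
\Omega^{a,b}_\fix:=\{a\chi:\chi\in\Omega,\ a\chi=b\chi\}.
$$
The set $\Omega^{a,b}_\triv$ is open and the set $\Omega^{a,b}_\fix$ is closed. Since $Z_{[at]}=at\Omega$, the first is contained in the second.

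\begin{lemma}\label{lem:two}
There are $\sigma^N$-KMS$_\beta$-states $\varphi'$ and $\varphi''$ such that, for all $a,b\in S$,
$$
\varphi'(v_av_b^*)=\mu(\Omega^{a,b}_\triv)\ \ \text{and}\ \ \varphi''(v_av_b^*)=\mu(\Omega^{a,b}_\fix).
$$
\end{lemma}

\begin{proof}
Let $Y$ be either $S$ or $\Omega$. The sets $sY$ intersect in the same way as the ideals $sS$, so $v_s\delta_\eta:=\delta_{s\eta}$ defines a representation of $C^*(S)$ on $\ell^2(Y)$. The vector states $\omega_\eta$ given by the $\delta_\eta$ satisfy
\begin{equation}\label{eq:equivariant}
\omega_{s\eta}(v_sy)=\omega_\eta(yv_s)\ \ \text{for}\ \ \eta\in Y,\qquad \omega_\eta(v_sy)=0\ \ \text{for}\ \ \eta\notin sY.
\end{equation}

For $Y=\Omega$, denote these states by $\omega''_\chi$. Then $\chi\mapsto\omega''_\chi(v_av_b^*)$ is the characteristic function of $\Omega^{a,b}_\fix$.

For $Y=S$, the function $t\mapsto\omega_t(v_av_b^*)$ is the characteristic function of the right ideal $\{ar:ar=br\}$, so it is increasing with respect to left divisibility. For $\chi\in\Omega$, the set $S_\chi:=\{t\in S:[t]\in\chi\}$ is directed by left divisibility. Hence the weak$^*$ limit
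$$
\omega'_\chi:=\lim_{t\in S_\chi}\omega_t
$$
exists, and $\chi\mapsto\omega'_\chi(v_av_b^*)$ is the characteristic function of $\Omega^{a,b}_\triv$. The set $sS_\chi=S_{s\chi}\cap sS$ is cofinal in $S_{s\chi}$, and $S_\chi\cap sS=\emptyset$ if $\chi\notin s\Omega$. So the states $\omega'_\chi$ also satisfy~\eqref{eq:equivariant}, with $Y=\Omega$.

The functions $\chi\mapsto\omega'_\chi(y)$ are Borel for $y=v_av_b^*$, and hence for all $y$. Define $\varphi'(y):=\int_\Omega\omega'_\chi(y)\,d\mu(\chi)$. By~\eqref{eq:equivariant} and the scaling property of $\mu$,
$$
\varphi'(v_sy)=\int_{s\Omega}\omega'_\chi(v_sy)\,d\mu(\chi)=N(s)^{-\beta}\int_\Omega\omega'_{s\chi}(v_sy)\,d\mu(\chi)=N(s)^{-\beta}\varphi'(yv_s).
$$
The same argument applied to $\omega''_\chi$ gives $\varphi''$.
\end{proof}

Suppose that $aS\cap bS\ne\emptyset$, and put $d:=[a]\vee[b]$. For $F\in\FF_d$, let $T^{a,b}_F$ be the set of $x\in F$ for which some $x'\in X$ satisfies
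$$
x\le ax',\ \ x\le bx',\ \ \text{and}\ \ z\not\le ax',\ \ z\not\le bx'\ \ \text{for all}\ \ z\in F_x.
$$
Consider the following unions of cells of $F$:
$$
O_F:=\bigcup_{x\in F\cap B^{a,b}}Z_x,\qquad C_F:=\bigcup_{x\in T^{a,b}_F}U_{x,F}.
$$

\begin{lemma}\label{lem:limits}
As $F\in\FF_d$ grows, $O_F$ increases to $\Omega^{a,b}_\triv$ and $C_F$ decreases to $\Omega^{a,b}_\fix$. Moreover,
\begin{align}
\varphi'(v_av_b^*)&=\lim_{F\in\FF_d}\mu(O_F)=\lim_{L}\sum_{\emptyset\ne J\subset L}(-1)^{|J|+1}N(\vee J)^{-\beta},\label{eq:triv}\\
\varphi''(v_av_b^*)&=\lim_{F\in\FF_d}\mu(C_F)=\lim_{F\in\FF_d}\sum_{x\in T^{a,b}_F}m_F(x),\label{eq:fix}
\end{align}
where $L$ runs over the finite subsets of $B^{a,b}$, directed by inclusion.
\end{lemma}

\begin{proof}
The claim about $O_F$ holds because all elements of $B^{a,b}$ lie above $d$.

The condition $x\in T^{a,b}_F$ says that the open set $a^{-1}U_{x,F}\cap b^{-1}U_{x,F}$ meets $X$. As $X$ is dense, $C_F$ is therefore the union of the cells $U$ of $F$ with $a^{-1}U\cap b^{-1}U\ne\emptyset$. It follows that the sets $C_F$ decrease and contain $\Omega^{a,b}_\fix$. If $\chi\in Z_d\setminus\Omega^{a,b}_\fix$, then $\chi=a\chi_1=b\chi_2$ with $\chi_1\ne\chi_2$. Take disjoint open sets $W_i\ni\chi_i$. By Lemma~\ref{lem:cells}, some $F$ has a cell $U$ with $\chi\in U\subset aW_1\cap bW_2$. Then $a^{-1}U\cap b^{-1}U=\emptyset$, so $\chi\notin C_F$.

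A compact subset of the union of an increasing net of open sets lies in one of them, so the regular measure $\mu$ is continuous along such nets. Applying this to $O_F$ and $\Omega\setminus C_F$, we get the first equalities in~\eqref{eq:triv} and~\eqref{eq:fix}. The second ones follow from inclusion-exclusion and Proposition~\ref{prop:measure}.
\end{proof}

\begin{thm}[{cf.~\cite[Proposition~3.8 and Theorem~5.4]{NS}}]\label{thm:unique}
Let $N$ be a scale on a right LCM semigroup $S$, and let $\beta>0$. A $\sigma^N$-KMS$_\beta$-state on $C^*(S)$ exists if and only if~\eqref{eq:admis} and~\eqref{eq:pos} hold. In this case there are KMS$_\beta$-states $\varphi'$ and $\varphi''$ whose values at $v_av_b^*$ are given by~\eqref{eq:triv} and~\eqref{eq:fix} when $aS\cap bS\ne\emptyset$ and $N(a)=N(b)$, and are zero otherwise. Every KMS$_\beta$-state $\varphi$ satisfies
\begin{equation}\label{eq:bound}
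|\varphi(v_av_b^*)-\varphi'(v_av_b^*)|\le\varphi''(v_av_b^*)-\varphi'(v_av_b^*)\ \ \text{for all}\ \ a,b\in S.
\end{equation}
The KMS$_\beta$-state is unique if and only if the limits~\eqref{eq:triv} and~\eqref{eq:fix} agree whenever $a\ne b$, $aS\cap bS\ne\emptyset$ and $N(a)=N(b)$.
\end{thm}

\begin{proof}
Conditions~\eqref{eq:admis} and~\eqref{eq:pos} are necessary by Section~\ref{sec:filters} and sufficient by Lemma~\ref{lem:two}.

Let $\varphi$ be a KMS$_\beta$-state and $w:=v_av_b^*$. If $N(a)\ne N(b)$, then $\varphi(w)=0$ by~\eqref{eq:kms2} with $y=1$. If $aS\cap bS=\emptyset$, then $\varphi(w)=N(a)^{-\beta}\varphi(v_b^*v_a)=0$. This applies to $\varphi'$ and $\varphi''$ as well, so by Lemma~\ref{lem:limits} they have the stated values. It also shows that in proving~\eqref{eq:bound} we may assume that $d=[a]\vee[b]$ exists.

We work in the GNS representation of $\varphi$. For $k\in K$ and $y=v_sv_t^*$, the number $\varphi(y^*(1-P_k)y)$ is by~\eqref{eq:kms2} a multiple of $\varphi((1-P_k)yy^*)$, which vanishes since $\varphi(1-P_k)=0$. So $P_k=1$ in this representation, and $P_{sk}=v_sP_kv_s^*=P_s$. Hence $\un_{Z_{[s]}}\mapsto P_s$ is a well-defined linear map on $D$, and it is a $*$-homomorphism by~\eqref{eq:rel}. Denote by $P(U)$ the image of $\un_U$ for a clopen set $U$. Then
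$$
\varphi(P(U))=\mu(U),\qquad \varphi(P(U)y)=\varphi(yP(U)),\qquad P(U)v_s=v_sP(s^{-1}U)
$$
for all $y$ and $s$. Indeed, by linearity it is enough to take $U=Z_{[t]}$, and then the first two identities are~\eqref{eq:diag}. Both sides of the third equal $v_sP_r$ if $sS\cap tS=srS$, and vanish if $sS\cap tS=\emptyset$.

Fix $F\in\FF_d$. As $w=P_awP_b$, we have
$$
\varphi(w)=\varphi(P_bP_aw)=\sum_U\varphi(P(U)wP(U)),
$$
where $U$ runs over the cells of $F$. The terms of this sum have the following properties.
\begin{enumerate}
\item[(i)] Each term has absolute value at most $\varphi(P(U))=\mu(U)$.
\item[(ii)] If $U\not\subset C_F$, the term is zero, since $P(U)wP(U)=v_aP(a^{-1}U\cap b^{-1}U)v_b^*=0$.
\item[(iii)] If $U\subset O_F$, the term equals $\mu(U)$. Indeed, $U\subset Z_{[at]}$ for some $t$ with $at=bt$, and $P_{at}w=v_{at}v_{bt}^*=P_{at}$, so that $P(U)w=P(U)$.
\end{enumerate}
Since $O_F\subset C_F$, we conclude that
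$$
|\varphi(w)-\mu(O_F)|\le\mu(C_F)-\mu(O_F).
$$
Passing to the limit with Lemma~\ref{lem:limits} gives~\eqref{eq:bound}.

By~\eqref{eq:bound}, uniqueness is equivalent to $\varphi'=\varphi''$. These two states agree on $v_av_a^*$ by~\eqref{eq:diag}, so only the pairs $(a,b)$ in the statement have to be checked.
\end{proof}

\begin{remark}
In~\cite{NS} the hypothesis of the theorem is also expressed as the existence of a probability measure on the space $\widehat{E(S)}$ of nonzero $\{0,1\}$-valued solutions of~\eqref{eq:rel} that gives mass $N(s)^{-\beta}$ to each set $\{P_s=1\}$. Such a measure implies~\eqref{eq:admis} and~\eqref{eq:pos}, because our derivation of these conditions used only~\eqref{eq:rel} and the values $\varphi(P_s)$. Conversely, $\chi\mapsto(\un_\chi([s]))_{s\in S}$ is an equivariant embedding of $\Omega$ into $\widehat{E(S)}$ that carries $\mu$ to such a measure. The sets of trivially fixed points and of fixed points considered in~\cite{NS} pull back to $\Omega^{a,b}_\triv$ and $\Omega^{a,b}_\fix$. Thus $\varphi'$ and $\varphi''$ are the states denoted in the same way there.
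\end{remark}

\end{document}
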